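\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[letterpaper,margin=1.2truein]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{condition}{Condition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\indc}[1]{\mathbb{I}\{#1\}}

\title{A Short Proof of Rapid Mixing of Metropolis-Hastings\\ for Bayesian Community Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhuo and Gao proved that a single flip Metropolis-Hastings algorithm for the posterior of a stochastic block model, suitably initialized and tempered, mixes in polynomial time under the optimal signal condition. We give a short and self-contained proof of their theorem. We show that the number of misclassified nodes contracts in expectation, and conclude by a coupling. The argument also improves the mixing time to $O(n\log n)$ and applies to the untempered posterior.
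\end{abstract}

\section{Introduction}

A Markov chain Monte Carlo algorithm is useful only if it approaches its target in a reasonable number of steps. That number is the mixing time, and a chain is called rapidly mixing when it is polynomial in the size of the problem. For posteriors on large discrete spaces, a standard way to prove rapid mixing is to bound the spectral gap by canonical paths \cite{sinclair}, as Yang, Wainwright and Jordan \cite{ywj} did for variable selection.

Bayesian community detection goes back to \cite{sn}, and its consistency was studied in \cite{vv}. Zhuo and Gao \cite{zg} proved that a Metropolis-Hastings algorithm for this problem mixes rapidly from a warm start, down to the threshold for exact recovery. Their bound is $O(n^3\log n)$ when the degrees are logarithmic. The proof, which takes up most of an 89-page article, confines the chain to a neighborhood of the truth and applies canonical paths to the restricted chain. Its hardest part shows that every incorrect state in the neighborhood has a much more probable neighbor. Later work refined the Markov chain part of such arguments. Zhou and Chang \cite{zc} removed the path length from the bound, and Chang and Zhou \cite{cz} treated warm starts through restricted spectral gaps. Both take the estimate on posterior ratios as a hypothesis, so for community detection they still rest on the analysis in \cite{zg}.

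This paper proves the theorem from first principles, using one estimate. At a state with $m$ mistakes, all but $o(m)$ nodes strongly prefer their true label. The number of mistakes therefore has a negative drift of order $m/n$, all the way down to $m=1$, and two copies of the chain meet at the truth within $O(n\log n)$ steps. The same estimate gives posterior concentration near the truth. To prove it, we write the log posterior ratio of a flip as a sum of one-dimensional integrals, and perturb their endpoints and integrands. No canonical paths, spectral gaps, restricted chains or expansions of the likelihood modularity are needed.

Several ingredients have precedents. From \cite{zg} we keep the division into small and large mistake regions, the comparison with the likelihood at the true connectivity probabilities, and the count of feasible corrections. That paper also establishes a drift for $m\geq n^{1-\tau}$, with $\tau$ small, and uses it with an exponential supermartingale to confine the chain. Comparing a node's score with its oracle score, outside a small exceptional set, is the usual way to analyze batch algorithms such as variational inference, batched Gibbs sampling and projected power iteration \cite{zz20,gz,wlzs,lwy}. Drift conditions were applied to Bayesian variable selection in \cite{zyvrr}. The drift of the magnetization is used for Ising models in \cite{gss,ps}, and \cite{ps} combines it with stochastic localization to sample the posterior of $\mathbb Z_2$ synchronization in $O(n\log n)$ steps.

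\textbf{Organization.} Section \ref{sec:model} describes the model and states posterior strong consistency. Section \ref{sec:mixing} states the mixing time bound and deduces the theorem of Zhuo and Gao. Section \ref{sec:proofs} contains the proofs.

\textbf{Notations.} Write $[n]=\{1,\ldots,n\}$ and $a\vee b=\max\{a,b\}$, and let $H$ be the Hamming distance. For a matrix $X$, put $X(S,T)=\sum_{i\in S,j\in T}X_{ij}$ and $X(i,T)=X(\{i\},T)$. The letters $c,C$ denote positive constants that may change between occurrences, and $\lesssim,\gtrsim,\asymp$ hide such constants. All asymptotic notation is uniform over nodes, labels, label assignments and the inverse temperature. We always take $n$ sufficiently large.

\section{Bayesian Community Detection}\label{sec:model}

The setting is that of \cite{zg}, whose results we cite by their numbers in the 2018 arXiv version.

\subsection{Problem formulation}

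Fix $K\geq2$. A label assignment $Z\in[K]^n$ has groups $V_a=\{i:Z_i=a\}$. For a symmetric $B\in[0,1]^{K\times K}$, the likelihood of a symmetric adjacency matrix $A$ with zero diagonal is
\[
f(Z,B)=\prod_{i<j}B_{Z_iZ_j}^{A_{ij}}(1-B_{Z_iZ_j})^{1-A_{ij}}.
\]
The data are drawn from $f^*=f(Z^*,B^*)$, where $B^*$ has diagonal entries $p$ and off-diagonal entries $q$, with $p>q$, $p\to0$ and $p\asymp q$. The true groups $V_a^*$ have sizes in $[n/(\beta K),\beta n/K]$, where $\beta\geq1$ is bounded. Let $\Gamma(Z)$ be the set of assignments obtained from $Z$ by permuting the labels. The loss is
\[
\ell(Z,Z^*)=\frac1n\min_{Z'\in\Gamma(Z)}H(Z',Z^*).
\]

\subsection{A Bayesian model for community detection}

Let $\alpha$ exceed $\beta$ by a positive constant. The prior on $Z$ is uniform on the feasible set
\[
S_\alpha=\left\{Z:\frac{n}{\alpha K}\leq|V_a|\leq\frac{\alpha n}{K}\text{ for all }a\in[K]\right\}.
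\]
Under the prior $\pi$ on $B$, the entries $B_{ab}$, $a\leq b$, are independent $\mathrm{Beta}(\kappa_1,\kappa_2)$ variables, with $\kappa_1,\kappa_2>0$ fixed. Thus $\Pi(Z|A)\propto F(Z)\indc{Z\in S_\alpha}$, where
\begin{equation}\label{eq:F}
F(Z)=\int f(Z,B)\,\pi(dB)\propto\prod_{a\leq b}\mathrm{Beta}(O_{ab}+\kappa_1,\,n_{ab}-O_{ab}+\kappa_2).
\end{equation}
Here $n_{ab}$ counts the unordered pairs of distinct nodes with labels $a$ and $b$, and $O_{ab}$ counts the edges among them. The function $F$ is defined on all of $[K]^n$ and is constant on each class $\Gamma(Z)$.

\subsection{Posterior strong consistency}

The signal strength is measured by
\[
I=-2\log\left(\sqrt{pq}+\sqrt{(1-p)(1-q)}\right)\asymp(\sqrt p-\sqrt q)^2\asymp\frac{(p-q)^2}{p}.
\]
Let $\bar n=n/2$ if $K=2$ and $\bar n=n/(\beta K)$ if $K\geq3$, so that $|V_a^*|+|V_b^*|\geq2\bar n$ whenever $a\neq b$. The following condition matches the limit for exact recovery \cite{abh,zz16}.

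\begin{condition}\label{con:signal}
$\liminf_{n\to\infty}\bar nI/\log n>1$.
\end{condition}

\begin{thm}[Posterior strong consistency]\label{thm:post}
Under Condition \ref{con:signal}, with probability at least $1-Cn^{-c}$,
\begin{equation}\label{eq:post}
\sum_{Z\in S_\alpha\setminus\Gamma(Z^*)}2^{n\ell(Z,Z^*)}\,\frac{\Pi(Z|A)}{\Pi(Z^*|A)}\leq e^{-cnI}.
\end{equation}
\end{thm}

This is the version of \cite[Theorem 2.1]{zg} that our coupling requires. It carries an exponential weight, and we do not optimize the constant in the exponent. The proof is in Section \ref{sec:proofpost}.

\section{Rapid Mixing of a Metropolis-Hastings Algorithm}\label{sec:mixing}

\subsection{A Metropolis-Hastings algorithm}

Let $Z^{i\to b}$ denote $Z$ with the label of node $i$ set to $b$. The algorithm takes an inverse temperature $\xi\geq1$ and an initial state $Z_0\in S_\alpha$, which may depend on $A$. From a state $Z$, it draws $i\in[n]$ and $b\neq Z_i$ uniformly, and moves to $Z^{i\to b}$ with probability
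\[
\min\left\{1,\ \Pi^\xi(Z^{i\to b}|A)/\Pi^\xi(Z|A)\right\}.
\]
Otherwise it stays at $Z$. The lazy version, which is the one analyzed in \cite{zg}, skips each step with probability $1/2$. Our results hold for both versions.

The distribution $\wt\Pi\propto\Pi^\xi(\cdot|A)$ is stationary. Transitions commute with label permutations, so the law of $\Gamma(Z_t)$ depends on $Z_0$ only through $\Gamma(Z_0)$. Given $A$ and $Z_0$, let $\Delta_{Z_0}(t)$ be the total variation distance between this law and the law of $\Gamma(Z)$ for $Z\sim\wt\Pi$. The $\eps$-mixing time is
\[
\tau_\eps(Z_0)=\min\{t:\Delta_{Z_0}(t')\leq\eps\text{ for all }t'\geq t\}.
\]

\subsection{Main results}

\begin{condition}\label{con:init}
We have $\Prob\{\ell(Z_0,Z^*)\leq\gamma_0\}\geq1-\eta$ for positive sequences $\gamma_0$ and $\eta$, and one of the following holds.
\begin{itemize}
\item Case 1: $K=2$, $\ 2\beta\gamma_0\leq1$, and $(1-2\gamma_0)^4nI\to\infty$.
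\item Case 2: $K\geq2$ and $\gamma_0=o(1)$.
\end{itemize}
\end{condition}

\begin{thm}[Rapid mixing]\label{thm:mixing}
Under Conditions \ref{con:signal} and \ref{con:init}, with probability at least $1-Cn^{-c}-\eta$,
\begin{equation}\label{eq:tv}
\Delta_{Z_0}(t)\leq2ne^{-ct/n}+2^{1-n^{3/4}}\qquad\text{for all }t\geq0\text{ and }\xi\geq1.
\end{equation}
In particular, $\tau_\eps(Z_0)\leq Cn\log(n/\eps)$ for all $\eps\in[e^{-\sqrt n},1)$.
\end{thm}

\begin{corollary}[Theorem 3.1 of \cite{zg}]\label{cor:zg}
Fix $\tau\in(0,1)$. Under Conditions \ref{con:signal} and \ref{con:init}, with probability at least $1-Cn^{-c}-\eta$, for all $\xi\geq1$ and $\eps\in[e^{-\sqrt n},1)$,
\[
\tau_\eps(Z_0)\leq4Kn^2\max\{\gamma_0,n^{-\tau}\}\left(\xi\log\left(\Pi(Z_0|A)^{-1}\right)+\log(\eps^{-1})\right).
\]
\end{corollary}

\begin{proof}
The $K!$ members of $\Gamma(Z_0)$ have equal posterior mass, so $\Pi(Z_0|A)\leq1/2$. The right side is therefore at least $4Kn^{2-\tau}\log(2/\eps)$, which exceeds $Cn\log(n/\eps)$.
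\end{proof}

\begin{remark}
Both sets of hypotheses in \cite[Theorem 3.1]{zg} imply ours. Condition \ref{con:signal} says that their constant $\eps_0$ is positive. For $K=2$ they take $\gamma_0n$ below the minimum community size $n/(2\beta)$, as in Case 1, and also ask that $(1-2\gamma_0)(1-2\beta\gamma_0)n\to\infty$. We need neither this last assumption nor their lower bounds on $\xi$ beyond $\xi\geq1$. Their proof treats a constant $\eps\in(0,1)$, which our range includes. If $Z_0\notin S_\alpha$, their bound is infinite.
\end{remark}

The lower bounds on $\xi$ arise in \cite{zg} because the congestion estimate multiplies the worst posterior ratio by the number of neighbors. The drift involves only the sum of the ratios, and a first moment bound controls this sum down to the threshold.

\section{Proofs}\label{sec:proofs}

Section \ref{sec:prep} states two lemmas, from which Sections \ref{sec:proofpost} and \ref{sec:proofmix} derive the theorems. The lemmas are proved in Sections \ref{sec:proofkey} and \ref{sec:proofevents}. Condition \ref{con:signal} is assumed throughout, so that
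\[
np\geq n(p-q)\gtrsim nI\gtrsim\log n.
\]

\subsection{Some preparations}\label{sec:prep}

Let $m=m(Z)=H(Z,Z^*)$ be the number of mistakes, with no minimization over permutations, and put
\[
\zeta=(nI)^{-1/4}\to0,\qquad W=\frac{2}{p-q}(A-\E A).
\]
For a node $i$ and a wrong label $b\neq Z_i^*$, define
\[
R_{ib}(Z)=\frac{F(Z^{i\to b})}{F(Z^{i\to Z_i^*})},\qquad
L_{ib}=\log\frac{f^*}{f((Z^*)^{i\to b},B^*)},\qquad
w_{ib}=e^{-L_{ib}/2}.
\]
Thus $R_{ib}(Z)$ gives the odds of the wrong label at the current state, and $e^{-L_{ib}}$ gives these odds for an oracle who knows $B^*$ and all other labels. Sums of these quantities over $b$ run over $b\neq Z_i^*$.

\begin{lemma}\label{lm:events}
There are constants $c_0,C_0>0$ such that the following event $\cE$ has probability at least $1-Cn^{-c}$:
\begin{align}
\textstyle\sum_{i,b}w_{ib}&\leq e^{-c_0nI},\label{eq:E1}\\
|W(i,V_a^*)|&\leq C_0n&&\text{for all }i\in[n],\ a\in[K],\label{eq:E2}\\
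|W(S,T)|&\leq C_0\zeta^2n\,(|S|\vee|T|)&&\text{for all }S,T\subset[n].\label{eq:E3}
\end{align}
\end{lemma}

\begin{lemma}\label{lm:key}
There is a constant $0<\gamma\leq(\alpha-\beta)/(\alpha\beta K)$ such that the following holds on $\cE$. Each $Z\in S_\alpha$ has an exceptional set $D$ of $O(\zeta m)$ nodes such that, for all $i\notin D$ and $b\neq Z_i^*$,
\begin{enumerate}[label=(\alph*)]
\item $R_{ib}(Z)\leq w_{ib}$ if $m\leq\gamma n$;
\item $R_{ib}(Z)=o(1)$ if $\gamma n<m\leq(\gamma_0+\zeta)n$, where $\gamma_0$ is as in Condition \ref{con:init}.
\end{enumerate}
\end{lemma}

The upper bound on $\gamma$ ensures that $\gamma<1/(\beta K)$, and that
\begin{equation}\label{eq:feasible}
Z\in S_\alpha\quad\text{whenever}\quad\max_a\big||V_a|-|V_a^*|\big|\leq\gamma n.
\end{equation}
In particular, every assignment with $m\leq\gamma n$ is feasible.

\subsection{Proof of posterior strong consistency}\label{sec:proofpost}

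We split the sum in \eqref{eq:post} according to whether $\ell(Z,Z^*)\leq\gamma$.

\paragraph{Small mistake region.}
Work on $\cE$, and let $1\leq m(Z)\leq\gamma n$. Since $|D|<m$, some misclassified node $i$ lies outside $D$. Lemma \ref{lm:key}(a) gives $F(Z)\leq w_{iZ_i}F(Z^{i\to Z_i^*})$, and by induction on $m$,
\[
\frac{F(Z)}{F(Z^*)}\leq\prod_{i:Z_i\neq Z_i^*}w_{iZ_i}.
\]
Every assignment has a relabeling with $m=n\ell(Z,Z^*)$. Hence, by \eqref{eq:E1}, the terms with $0<\ell(Z,Z^*)\leq\gamma$ contribute at most
\[
K!\left\{\prod_{i}\Big(1+2\sum_bw_{ib}\Big)-1\right\}\leq K!\left\{\exp(2e^{-c_0nI})-1\right\}\lesssim e^{-c_0nI}.
\]

\paragraph{Large mistake region.}
Here we use the classical combination of a Hellinger bound and a prior mass bound (see \cite{ggv}). Fix $Z\in S_\alpha$ with $\ell(Z,Z^*)>\gamma$. Choose a maximal family of disjoint pairs $\{i,i'\}$ with $Z_i=Z_{i'}$ and $Z_i^*\neq Z_{i'}^*$. By maximality, $Z_j^*$ is a function of $Z_j$ on the uncovered nodes. If at most $\gamma n<n/(\beta K)$ nodes were covered, this function would take all $K$ values. It would then be a permutation, giving $\ell(Z,Z^*)\leq\gamma$. So there are at least $\gamma n/2$ pairs.

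Fix $B$, and write $P_{ij}=B^*_{Z_i^*Z_j^*}$ and $Q_{ij}=B_{Z_iZ_j}$. For each chosen pair, at least $2\bar n-2$ other nodes $j$ have $\{P_{ij},P_{i'j}\}=\{p,q\}$, while $Q_{ij}=Q_{i'j}$. Therefore
\[
\sum_i\sum_{j\neq i}\left(\sqrt{P_{ij}}-\sqrt{Q_{ij}}\right)^2\geq\frac{\gamma n}{2}\,(2\bar n-2)\,\frac{(\sqrt p-\sqrt q)^2}{2}\geq8c_1n^2I
\]
for a constant $c_1>0$. Since $\sqrt{xy}+\sqrt{(1-x)(1-y)}\leq1-(\sqrt x-\sqrt y)^2/2$ on $[0,1]^2$, independence gives $\E\sqrt{f(Z,B)/f^*}\leq e^{-2c_1n^2I}$. By Markov's inequality,
\[
\Prob\left\{f(Z,B)>e^{-2c_1n^2I}f^*\right\}\leq e^{-c_1n^2I}.
\]
Now $F(Z)\leq\max_Bf(Z,B)$, and the maximizer $(O_{ab}/n_{ab})$ lies in a set of at most $n^{2K^2}$ matrices that depends only on $Z$. A union bound over these matrices and over $Z$ shows that, with probability at least $1-e^{-n}$, we have $F(Z)\leq e^{-2c_1n^2I}f^*$ throughout the region.

To bound $F(Z^*)$ from below, restrict \eqref{eq:F} to the matrices with $(1-n^{-2})B_{ab}^*\leq B_{ab}\leq B_{ab}^*$ for all $a,b$. These satisfy $f(Z^*,B)\geq(1-n^{-2})^{n^2/2}f^*\geq f^*/2$. Their prior mass is at least $n^{-C}$, because $1/n\leq q<p\leq1/2$. Thus $F(Z^*)\geq n^{-C}f^*/2$, and the region contributes at most
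\[
(2K)^n\cdot2n^Ce^{-2c_1n^2I}\leq e^{-c_1n^2I}.
\]
Adding the two contributions proves Theorem \ref{thm:post}. \qed

\subsection{Proof of Theorem \ref{thm:mixing}}\label{sec:proofmix}

Fix $A$ and $Z_0$ for which $\cE$, \eqref{eq:post} and $\ell(Z_0,Z^*)\leq\gamma_0$ all hold. This event has probability at least $1-Cn^{-c}-\eta$. In the rest of this subsection, probabilities refer to the randomness of the chains.

\subsubsection{Drift}

Let $r_+(Z)$ and $r_-(Z)$ be the probabilities that one step from $Z$ increases and decreases $m$ by one. We claim that, for a constant $c_2>0$ and all $Z\in S_\alpha$ with $m\leq(\gamma_0+\zeta)n$,
\begin{equation}\label{eq:drift}
r_+(Z)=o\left(\frac{m\vee1}{n}\right),\qquad r_-(Z)\geq\frac{c_2m}{n}.
\end{equation}

By Lemma \ref{lm:key} and \eqref{eq:E1}, $R_{ib}(Z)\leq1$ for $i\notin D$. A proposal to give a correctly labeled node $i\notin D$ the label $b$ is thus accepted with probability at most $R_{ib}^\xi\leq R_{ib}$. Hence
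\[
n\,r_+(Z)\leq|D|+\sum_{i\notin D}\sum_bR_{ib}(Z).
\]
The double sum is $o(1)$ in case (a) and $o(n)=o(m)$ in case (b). This proves the first bound.

For the second, call a misclassified node correctable if giving it its true label keeps the assignment in $S_\alpha$. If $m\leq\gamma n$, all $m$ mistakes are correctable by \eqref{eq:feasible}. Otherwise we are in Case 1 of Condition \ref{con:init}, so $K=2$, and by symmetry we may suppose that
\[
s=|V_1|-|V_1^*|=|V_2^*|-|V_2|\geq0.
\]
If $s\leq\gamma n-1$, all mistakes are again correctable by \eqref{eq:feasible}. If $s>\gamma n-1$, consider the misclassified nodes in $V_1$, of which there are at least $s$. Each is correctable, because moving it brings both group sizes closer to their true values. So in every case at least $\gamma m/2$ nodes are correctable. Outside $D$, a proposal to correct such a node is always accepted. Therefore $r_-(Z)\geq(\gamma m/2-|D|)/(2Kn)$, and \eqref{eq:drift} follows.

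\subsubsection{Coupling}

Draw $Z_0'$ from $\wt\Pi$, and relabel each of $Z_0$ and $Z_0'$ so as to minimize $m$. Run the algorithm from both states. The relabeling does not affect the laws of $\Gamma(Z_t)$ and $\Gamma(Z_t')$, and the latter is stationary. Put
\[
N_t=m(Z_t)+m(Z_t'),\qquad T=\min\{t\geq0:N_t=0\text{ or }N_t>(\gamma_0+\zeta)n\}.
\]
Let the copies move independently until $N_t=0$, and together afterwards. By the coupling inequality,
\begin{equation}\label{eq:couple}
\Delta_{Z_0}(t)\leq\Prob\{Z_t\neq Z_t'\}\leq\Prob\{T>t\}+\Prob\{N_{\min(t,T)}>(\gamma_0+\zeta)n\}.
\end{equation}

Write $\bar r_\pm=r_\pm(Z_t)+r_\pm(Z_t')$. On $\{T>t\}$ we have $N_t\geq1$, and \eqref{eq:drift} applies to both copies. So $\bar r_-\geq c_2N_t/n$ and $\bar r_+\leq\bar r_-/2$. Given the history $\mathcal F_t$, we obtain on this event
\begin{align}
\E[N_{t+1}\mid\mathcal F_t]&=N_t+\bar r_+-\bar r_-\leq\left(1-\frac{c_2}{2n}\right)N_t,\label{eq:lin}\\
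\E[2^{N_{t+1}-N_t}\mid\mathcal F_t]&\leq\exp(\bar r_+-\bar r_-/2)\leq1.\label{eq:exp}
\end{align}
In \eqref{eq:exp} we used independence, each copy contributing a factor $1+r_+-r_-/2$.

Iterating \eqref{eq:lin} bounds the first term of \eqref{eq:couple}:
\[
\Prob\{T>t\}\leq\E[N_t\indc{T>t}]\leq2n\,e^{-c_2t/(2n)}.
\]
By \eqref{eq:exp}, $2^{N_{\min(t,T)}}$ is a supermartingale. Every posterior ratio in \eqref{eq:post} is at most one and $\xi\geq1$, so
\[
\E\,2^{N_0}\leq2^{\gamma_0n}\Bigg(1+\sum_{Z\in S_\alpha\setminus\Gamma(Z^*)}2^{n\ell(Z,Z^*)}\frac{\Pi^\xi(Z|A)}{\Pi^\xi(Z^*|A)}\Bigg)\leq2^{\gamma_0n+1}.
\]
By Markov's inequality, the second term of \eqref{eq:couple} is at most $2^{1-\zeta n}$. Finally $\zeta n\geq n^{3/4}$ because $I\leq1$, and this gives \eqref{eq:tv}. \qed

\subsection{Proof of Lemma \ref{lm:key}}\label{sec:proofkey}

On $\cE$ the argument is deterministic. Fix $Z\in S_\alpha$, a node $i$ with true label $k=Z_i^*$, and a label $b\neq k$.

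\paragraph{Exceptional nodes.}
For $S\subset[n]$, let $D(S)=\{j:|W(j,S)|>\zeta n\}$. If $U=\{j:W(j,S)>\zeta n\}$, then \eqref{eq:E3} gives $\zeta n|U|\leq C_0\zeta^2n(|S|\vee|U|)$. As $C_0\zeta<1$, this forces $|U|\leq C_0\zeta|S|$. The same holds for $-W$, so
\begin{equation}\label{eq:D}
|D(S)|\leq2C_0\zeta|S|.
\end{equation}

\paragraph{A formula for one flip.}
We rescale probabilities by
\[
\theta(y)=\frac{p+q}{2}+\frac{p-q}{2}\,y,
\]
so that $\theta(1)=p$ and $\theta(-1)=q$. Let $M_{jj'}=1$ if $Z_j^*=Z_{j'}^*$, and $M_{jj'}=-1$ otherwise. Then $A_{jj'}=\theta(M_{jj'}+W_{jj'})$ for $j\neq j'$. Let $\bar M_{al}\in[-1,1]$ be the average of $M$ over $V_a\times V_l$.

Let $d_a$ and $e_a$ count the neighbors and the non-neighbors of $i$ in $V_a\setminus\{i\}$. Delete node $i$, and then put it back with a label $l$. For each $a\in[K]$, this adds $(d_a,e_a)$ to the arguments of the Beta function of block $\{a,l\}$ in \eqref{eq:F}, and it changes no other factor. At every point $(u,v)$ of the segment joining the old and the new arguments, $u+v\asymp n^2$ and
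\[
\frac{u}{u+v}=\frac{A(V_a,V_l)}{|V_a||V_l|}+O(1/n)=\theta\left(\bar M_{al}+O(\zeta^2)\right)\asymp p.
\]
The second equality uses \eqref{eq:E3} and $1/(n(p-q))\lesssim\zeta^4$. The digamma function satisfies $|\psi(x)-\log x|\leq1/x$ for $x>0$, so on this segment
\[
\nabla\log\mathrm{Beta}(u,v)=\left(\log\frac{u}{u+v},\ \log\frac{v}{u+v}\right)+O\left(\frac{1}{n^2p}\right).
\]
Since $d_a+e_a\leq n$ and $np\to\infty$, the mean value theorem yields numbers
\begin{equation}\label{eq:y}
y_{al}=\bar M_{al}+O(\zeta^2)
\end{equation}
such that, up to a term that does not depend on $l$,
\[
\log F(Z^{i\to l})=\sum_a\Big\{d_a\log\theta(y_{al})+e_a\log(1-\theta(y_{al}))\Big\}+o(1).
\]
The derivative of $d_a\log\theta(y)+e_a\log(1-\theta(y))$ is $g_a(y)\nu(y)$, where
\[
g_a(y)=\frac1n\sum_{j\in V_a\setminus\{i\}}(M_{ij}+W_{ij}-y),\qquad
\nu(y)=\frac{n(p-q)^2}{4\theta(y)(1-\theta(y))}.
\]
Taking $l=k$ and $l=b$ and subtracting, we arrive at
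\begin{equation}\label{eq:flip}
-\log R_{ib}(Z)=\sum_a\int_{y_{ab}}^{y_{ak}}g_a(y)\nu(y)\,dy+o(1).
\end{equation}

Note that $\nu(y)\asymp nI$ for $|y|\leq1+O(\zeta^2)$. In each region below we replace the endpoints by simpler ones $\wt y_{ab},\wt y_{ak}\in[-1,1]$, and then replace $g_a$ by a simpler function $\wt g_a$. If $J$ is the smallest interval containing the four endpoints, these two replacements change the $a$th integral by at most
\begin{equation}\label{eq:perturb}
CnI\left\{\max_{l\in\{b,k\}}|y_{al}-\wt y_{al}|\cdot\sup_J|g_a|+|J|\cdot\sup_J|g_a-\wt g_a|\right\}.
\end{equation}

\paragraph{Small mistake region.}
Let $D$ be the union over $a$ of $D(V_a\setminus V_a^*)$ and $D(V_a^*\setminus V_a)$. By \eqref{eq:D}, $|D|=O(\zeta m)$. Suppose $i\notin D$.

Take $\wt y_{al}=1$ if $a=l$ and $\wt y_{al}=-1$ otherwise, so that $\theta(\wt y_{al})=B_{al}^*$. Define $\wt g_a$ as $g_a$ with $V_a^*$ in place of $V_a$. With these choices the sum of integrals in \eqref{eq:flip} equals $L_{ib}$ exactly.

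Only an $O(m/n)$ fraction of the pairs in $V_a\times V_l$ contain a misclassified node. So \eqref{eq:y} gives $|y_{al}-\wt y_{al}|\lesssim m/n+\zeta^2$. On $J\subset[-2,2]$, we have $|g_a-\wt g_a|\leq2\zeta+3m/n$ because $i\notin D$, and $|\wt g_a|\leq C_0+3$ by \eqref{eq:E2}. In particular $g_a$ is bounded on $J$. Now \eqref{eq:perturb} gives
\[
\left|-\log R_{ib}(Z)-L_{ib}\right|\leq C_1(m/n+\zeta)\,nI,
\]
where the constant $C_1$ does not involve $\gamma$. Fix a constant $\gamma>0$ no larger than $c_0/(2C_1)$ and $(\alpha-\beta)/(\alpha\beta K)$. For $m\leq\gamma n$ the error is at most $c_0nI$, whereas $L_{ib}\geq2c_0nI$ by \eqref{eq:E1}. Hence $-\log R_{ib}(Z)\geq L_{ib}/2$, which is (a).

\paragraph{Large mistake region.}
Let $\gamma n<m\leq(\gamma_0+\zeta)n$. This range is empty in Case 2 of Condition \ref{con:init}, so assume Case 1. Then $K=2$ and $\zeta=o(1-2\gamma_0)$. Let $D=D(V_1)\cup D(V_2)$, which has size $O(\zeta n)=O(\zeta m)$, and suppose $i\notin D$.

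Put $\sigma_j=1$ on $V_1^*$ and $\sigma_j=-1$ on $V_2^*$, and let $x_a\in[-1,1]$ be the average of $\sigma$ over $V_a$. Then $M_{jj'}=\sigma_j\sigma_{j'}$ and $\bar M_{al}=x_ax_l$. Counting the mistakes in each group, and using $|V_a^*|\geq n/(2\beta)\geq\gamma_0n$, we get
\[
x_1=\frac{|V_1^*|-m}{|V_1|}\geq\left(\frac{|V_1^*|}{n}-\gamma_0\right)-2\alpha\zeta,\qquad
-x_2=\frac{|V_2^*|-m}{|V_2|}\geq\left(\frac{|V_2^*|}{n}-\gamma_0\right)-2\alpha\zeta.
\]
The two terms in parentheses are nonnegative and add up to $1-2\gamma_0$. Consequently $\delta=x_1-x_2$ is positive, and
\begin{equation}\label{eq:x}
\zeta=o(\delta),\qquad|x_1|\vee|x_2|\leq2\delta,\qquad|x_1+x_2|\leq3/2.
\end{equation}

Take $\wt y_{al}=x_ax_l$ and $\wt g_a(y)=(|V_a|/n)(\sigma_ix_a-y)$. By \eqref{eq:y} and \eqref{eq:x}, the endpoints move by $O(\zeta^2)$ and $J\subset[-5\delta^2,5\delta^2]$. On $J$, we have $|g_a-\wt g_a|\leq\zeta+3/n\lesssim\zeta$ because $i\notin D$, and hence $|g_a|\lesssim\delta$. So the error \eqref{eq:perturb} is
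\[
O\left(nI(\zeta^2\delta+\delta^2\zeta)\right)=o(nI\delta^3).
\]
For either value of $k$, the substitution $y=x_as$ turns the simplified sum of integrals into
\[
\sum_{a=1}^2\frac{|V_a|}{n}\,x_a^2\int_{x_2}^{x_1}(1-\sigma_is)\,\nu(x_as)\,ds
\gtrsim nI\,(x_1^2+x_2^2)\,\delta\left(1-\frac{\sigma_i(x_1+x_2)}{2}\right)\gtrsim nI\delta^3.
\]
The first inequality holds because the integrand is nonnegative. The second follows from $x_1^2+x_2^2\geq\delta^2/2$ and \eqref{eq:x}. Therefore
\[
-\log R_{ib}(Z)\gtrsim nI\delta^3\geq nI\zeta^3=1/\zeta\to\infty,
\]
which is (b). For the remaining values of $m$ the lemma asserts nothing, and we take $D=\emptyset$. \qed

\subsection{Bounding probability of events}\label{sec:proofevents}

It remains to prove Lemma \ref{lm:events}.

\paragraph{Proof of \eqref{eq:E1}.}
Changing the label of node $i$ in $Z^*$ from $k$ to $b$ interchanges $p$ and $q$ on $|V_k^*|+|V_b^*|-1\geq2\bar n-1$ pairs of nodes. Each pair contributes a factor $e^{-I/2}$ to $\E w_{ib}$. By Condition \ref{con:signal}, there is $c_0>0$ with
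\[
\E\sum_{i,b}w_{ib}\leq Kn\,e^{-(\bar n-1/2)I}\leq e^{-2c_0nI}.
\]
By Markov's inequality, \eqref{eq:E1} fails with probability at most $e^{-c_0nI}\leq n^{-c}$.

\paragraph{Proof of \eqref{eq:E2}.}
Let $X=A-\E A$. The variable $X(i,V_a^*)$ is a sum of independent centered Bernoulli variables with total variance at most $np$. For $x=C_0n(p-q)/2$, Bernstein's inequality gives
\[
\Prob\{|X(i,V_a^*)|>x\}\leq2\exp\left(-\frac{x^2}{2np+2x/3}\right)\leq2\exp\left(-\frac{C_0^2}{8+2C_0}\cdot\frac{n(p-q)^2}{p}\right).
\]
This is at most $2n^{-2}$ when $C_0$ is large. Hence \eqref{eq:E2} fails with probability at most $2K/n$.

\paragraph{Proof of \eqref{eq:E3}.}
This is an edge discrepancy bound of the kind used in \cite{fo}, and it follows from a union bound. Let $s=|S|\vee|T|\geq1$, $h=\log(en/s)$ and $\lambda=h/\sqrt{np}\leq h/4$. The variable $X(S,T)$ is a sum of at most $s^2$ independent entries $X_{ij}$, $i<j$, with coefficients $1$ or $2$. Since $\log\E e^{uX_{ij}}\leq p(e^u-1-u)\leq pu^2e^{|u|}/2$ for real $u$,
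\[
\log\E e^{\pm\lambda X(S,T)}\leq2s^2p\lambda^2e^{h/2}=2sh\cdot he^{1-h/2}\leq4sh.
\]
Markov's inequality then gives $\Prob\{|X(S,T)|>7s\sqrt{np}\}\leq2e^{-3sh}$. At most $(en/s)^{2s}=e^{2sh}$ pairs $(S,T)$ have a given value of $s$, so the total failure probability is at most
\[
2\sum_{s=1}^n\left(\frac{s}{en}\right)^s\leq\frac2n\sum_{s\geq1}se^{-s}\leq\frac2n.
\]
As $\sqrt{np}/(p-q)\asymp\zeta^2n$, we obtain \eqref{eq:E3} for large $C_0$. \qed

\end{document}
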